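\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ov}{{\bigcirc}}
\newcommand{\kar}{{\square}}
\newcommand{\ra}{{>}}
\newcommand{\la}{{<}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Classification of real elliptic Lefschetz fibrations]{Classification of real elliptic Lefschetz fibrations via marked necklace diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify real elliptic Lefschetz fibrations over the sphere, without assuming that the critical values are real or that there is a real section. A fibration is encoded by a refined necklace diagram in which one letter of the monodromy word is marked for each pair of conjugate singular fibers. Two markings give the same fibration exactly when they are related by symmetries of the necklace and by moving one mark at a time. The main step is a solution of the Hurwitz equivalence problem for products of Dehn twists in $PSL(2,\Z)$, or equivalently for quasipositive factorizations of $3$-braids. We also show that this problem and the isomorphism problem for real elliptic Lefschetz fibrations are PSPACE-complete. Thus, unless $\mathrm{P}=\mathrm{PSPACE}$, the moves cannot be replaced by an efficiently computable normal form.
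\end{abstract}

\maketitle

\section{Introduction}

An \emph{elliptic Lefschetz fibration} is a map $\pi:X\to S^2$ from a closed oriented $4$-manifold whose regular fibers are tori and whose critical points have the form $(z_1,z_2)\mapsto z_1^2+z_2^2$ in orientation preserving charts. We assume that there is at least one critical point, that distinct critical points lie in distinct fibers, and that no fiber contains a $(-1)$-sphere. By a theorem of Moishezon and Livn\'e \cite{Mo}, such a fibration is determined by the number $12n$ of its critical values. It is denoted by $E(n)$.

A \emph{real} $E(n)$ carries in addition an orientation preserving involution of $X$ which covers the complex conjugation of $S^2=\mathbb{C}P^1$; the charts at real critical points are taken equivariant. Isomorphisms are pairs of equivariant orientation preserving diffeomorphisms of the total spaces and of the bases, commuting with the projections. The fibration is \emph{directed} if the real circle $S^1\subset S^2$ is oriented, and isomorphisms of directed fibrations preserve this orientation. Throughout, $w$ denotes the number of pairs of conjugate non-real critical values.

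Salepci \cite[Theorems~4.1 and~7.1]{S1} classified the \emph{totally real} fibrations, those with $w=0$, by refined necklace diagrams with trivial monodromy. Degtyarev and Salepci \cite{DS} described fibrations with a real section by a necklace diagram together with a \emph{pendant}, a Hurwitz class of factorizations of the inverse of its monodromy into $w$ Dehn twists. They determined these classes for $w\le2$ and left the general case open. The number of classes can grow exponentially with $w$ \cite{De}; see also the examples in \cite{Au}. V\'elez, Cadavid and Moreno \cite{VCM} and Orevkov \cite{Or} gave algorithms producing a representative of every class. Orevkov proved that there are finitely many classes, and only one for a braid that is positive in the Birman--Ko--Lee generators. To our knowledge, no procedure was known for deciding in general whether two representatives are equivalent.

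In this note we remove the restriction on $w$, and we do not assume a section. The monodromy of a necklace diagram is a word in the generators $x,y$ of $PSL(2,\Z)=\langle x,y\mid x^2=y^3=1\rangle$. We mark $w$ of its letters $x$ in such a way that the word becomes trivial when they are replaced by $y^2$. Our main result, Theorem~\ref{main}, says that real fibrations correspond bijectively to marked diagrams, taken up to symmetry and up to moving one mark at a time. When $w$ exceeds the number of letters $x$, the diagram alone determines the fibration. Theorem~\ref{noreal} covers the remaining case, where no critical value is real. Both rest on Theorem~\ref{hurwitz}, which identifies the Hurwitz classes with the components of an explicit finite graph. As applications, we describe the pendants of extremal length by triangulations of a polygon and list the real $E(1)$ with $w\ge3$.

For $w=0$ no moves are needed, and one would like an equally simple complete invariant for all $w$. Theorem~\ref{pspace} shows that the isomorphism problem is PSPACE-complete, even for fibrations with a real section and a common necklace diagram. Hence no complete invariant is computable in polynomial time, unless $\mathrm{P}=\mathrm{PSPACE}$.

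Representing factorizations by subsets of the letters of a word is Orevkov's idea, and the surjectivity in Theorem~\ref{hurwitz} is essentially \cite[Theorem~2]{Or}; the injectivity is new. Our chord diagrams are a simple form of the charts used in \cite{Ka,Or}. The use of loops of translations in Section~\ref{s:corr} goes back to Moishezon \cite{Mo}. We do not treat other real structures on the base, nor the question of algebraic realizability.

\section{Necklace diagrams and their markings}\label{s:neck}

We first recall the construction of \cite{S1}. Let $\pi$ be a directed real $E(n)$. A regular real fiber has $0$, $1$ or $2$ real components. A real critical value is labeled $\times$ if the critical point has index $1$ on the real part of $X$, and $\circ$ otherwise. Along $S^1$, the intervals over which the fibers have one real component alternate with the others. So the number of real critical values is an even number $2s$, and $s+w=6n$.

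Suppose that $s>0$. The intervals of the first kind divide the real critical values into $s$ consecutive pairs, the \emph{stones}:
$$\ov=(\circ\,\circ),\qquad \kar=(\times\,\times),\qquad \ra=(\times\,\circ),\qquad \la=(\circ\,\times).$$
A stone $\ov$ has four \emph{refinements}: the fibers between its two critical values have two real components or none, and its two vanishing cycles are equivariantly isotopic or not. We call it \emph{plain} if there are two components and the vanishing cycles are equivariantly isotopic, so that the oval which is born is the one which dies. The cyclic sequence of refined stones is the \emph{oriented refined necklace diagram} of $\pi$. Its \emph{mirror image} is obtained by reversing the order and interchanging $\ra$ and $\la$.

We use the following theorem, in the language of stones explained in \cite[Section~7]{S1}.

\begin{theorem}[{\cite[Theorem~8.1]{S2}}]\label{disc}
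Consider directed real elliptic Lefschetz fibrations over a disc such that all critical values are real and the fibers over both ends of the real diameter have one real component. Their isomorphism classes correspond bijectively to finite sequences of refined stones.
\end{theorem}

Let $a,b$ be the standard basis of $\Z^2$. The \emph{Dehn twist} along a primitive vector $\pm v$ is $t_v(u)=u+\det(v,u)v$. It is determined by its image in $\Gamma=PSL(2,\Z)$. We put
$$x=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad y=\begin{pmatrix}0&1\\-1&1\end{pmatrix},$$
so that $t_a=y^2x$ and $t_b=xy^2$ in $\Gamma$. A \emph{word} is a finite sequence $W$ of letters $x,y$, and $[W]\in\Gamma$ is its value. As in \cite[Section~3]{S1}, the stones are spelled
$$\ov=xyxyx,\qquad \kar=yxy,\qquad \ra=y^2x,\qquad \la=xy^2 .$$
Their values are $t_{a-b}$, $t_{a+b}$, $t_a$, $t_b$. Once a base point between two stones is chosen, the necklace diagram is spelled by a word $W$.

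The homology of a real fiber with one real component has a \emph{canonical basis} $(a,b)$, unique up to a common sign. It is defined by $a\cdot b=1$ and $c(a)=-b$, where $c$ is the real structure. Let $D$ be the hemisphere to the left of $S^1$, shrunk slightly so that it contains $w$ critical values and none on its boundary. In the canonical basis at the base point, a geometric basis of loops in $D$ gives a tuple $(T_1,\dots,T_w)$ of Dehn twists whose product $\mu=T_1\cdots T_w$ is the monodromy along $\partial D$. The tuple is well defined up to the \emph{Hurwitz moves}
$$(\dots,T,T',\dots)\longleftrightarrow(\dots,T',T'^{-1}TT',\dots).$$
Following \cite{DS}, we call its class the \emph{pendant} of $\pi$.

Identify the fibers by transport along $\partial D$. Passing a real critical value with vanishing cycle $v$ replaces $c$ by $t_vc$, and $v$ is $c$-invariant for $\circ$ and anti-invariant for $\times$ \cite[Section~3]{S1}. The vanishing cycles of $\ov,\kar,\ra,\la$ are therefore $(a-b,a-b)$, $(a+b,a+b)$, $(a+b,b)$, $(a-b,a)$. In each case a stone $S$ replaces $c$ by $[S]c[S]^{-1}$, so it multiplies the canonical basis by $[S]$. Going once around the circle, we obtain
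\begin{equation}\label{pend}
T_1\cdots T_w\,[W]=1\quad\text{in }\Gamma.
\end{equation}
For $\gamma\in\Gamma$, let $\cH_w(\gamma)$ be the set of Hurwitz classes of $w$-tuples of Dehn twists with $T_1\cdots T_w\gamma=1$. Thus the pendant lies in $\cH_w([W])$.

\begin{definition}
The letters $x$ of a word $W$ are its \emph{pins}, and $\nu(W)$ is their number. For a set $I$ of pins, let $W^I$ be the word obtained by replacing each pin of $I$ by $y^2$. The set $I$ is \emph{admissible} if $[W^I]=1$. Two admissible sets of the same size differ by an \emph{exchange} if they have all elements but one in common. They are \emph{equivalent} if they are joined by a sequence of exchanges.
\end{definition}

Admissibility is unaffected by cyclic permutation or reversal of the word. A pin preceded by the prefix $A$ \emph{carries} the twist $[A]t_a[A]^{-1}=t_{[A]a}$. Replacing this pin by $y^2$ multiplies $[W]$ on the left by the twist that it carries. Let $F(W,I)=(T_1,\dots,T_w)$ be the tuple of twists carried by the pins of $I$, in their order in $W$. Making the replacements from right to left gives $[W^I]=T_1\cdots T_w[W]$. Hence $I$ is admissible if and only if $F(W,I)$ satisfies \eqref{pend}.

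\begin{definition}
Consider an oriented refined necklace diagram with $6n-w>0$ stones, spelled by $W$. If $w\le\nu(W)$, a \emph{$w$-marking} is an admissible set of $w$ pins. If $w>\nu(W)$, we agree that there is exactly one $w$-marking.
\end{definition}

\begin{lemma}\label{sym}
Suppose that the pendant of $\pi$ is represented by $F(W,I)$. After a change of the base point, it is represented by the same pins in the cyclically permuted word. After a change of the direction, it is represented by the same pins in the reversed word.
\end{lemma}

\begin{proof}
Put $\gamma=[W]$ and $F(W,I)=(T_1,\dots,T_w)$. Let $W=SW'$, and let the first $k$ pins of $I$ lie in $S$. Moving the base point past $S$ conjugates the pendant by $[S]$. On the other hand,
$$F(W'S,I)=[S]^{-1}(T_{k+1},\dots,T_w,\gamma T_1\gamma^{-1},\dots,\gamma T_k\gamma^{-1})[S].$$
The tuple in parentheses is obtained from $F(W,I)$ by moving the first factor to the end $k$ times by Hurwitz moves.

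Denote the reversal of words by $\vee$. It induces the anti-automorphism $T\mapsto cT^{-1}c$ of $\Gamma$, and $W^\vee$ spells the mirror image of the diagram. The pendant of the opposite hemisphere is $(T_w^\vee,\dots,T_1^\vee)$, whose product is $(\gamma^\vee)^{-1}$. If the pin in $W=AxB$ carries $T$, then in $W^\vee=B^\vee xA^\vee$ it carries $\gamma^\vee T^\vee(\gamma^\vee)^{-1}$. It remains to recall that conjugation of a tuple by its product is a composition of Hurwitz moves.
\end{proof}

\section{Monodromy factorizations and exchanges}\label{s:hur}

\begin{theorem}\label{hurwitz}
Let $W$ be any word with $\nu(W)\ge w$. Then $I\mapsto F(W,I)$ induces a bijection from the set of equivalence classes of admissible sets of $w$ pins onto $\cH_w([W])$.
\end{theorem}

Write $W$ around the boundary of a disc. A \emph{matching} of $I$ is a system of disjoint chords which pair off the pins outside $I$, such that each \emph{cell} (component of the complement of the chords) has on its boundary a number of letters $y$ of $W^I$ divisible by $3$. A word has value $1$ if and only if it can be reduced to the empty word by deleting subwords $xx$ and $y^3$. Hence $I$ is admissible if and only if it has a matching. The part of $W^I$ lying strictly on one side of a chord has value $1$.

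Two admissible sets differ by a \emph{slide} if they have matchings which coincide except for one chord, and the two positions of this chord have a common endpoint. A slide is an exchange.

\begin{lemma}\label{slide}
Every exchange is a composition of slides.
\end{lemma}

\begin{proof}
Let $K\cup\{u\}$ and $K\cup\{v\}$ be admissible. Cyclically, $W^K$ reads $xBxC$, where the displayed pins are $u$ and $v$. Then $y^2BxC=xBy^2C=1$ in $\Gamma$. It follows that $y^2B$ commutes with $xy=t_a^{-1}$, whose centralizer is $\langle xy\rangle$. So $[B]=y(xy)^j$ and $[C]=y(xy)^{-j-1}$ for some $j$. Interchanging $u$ and $v$ if necessary, we may assume $j\ge0$. Then $[C]=x(y^2x)^j$.

Reduce $B$ and $C$ to these normal forms, drawing a chord for each cancelled pair of pins. What remains is the cyclic word $(xy)^{j+1}x\cdot x(y^2x)^j$. Call its pins, in order,
$$u=u_0,\ u_1,\ \dots,\ u_{j+1}=v,\ p_{j+1},\ \dots,\ p_1 .$$
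For $0\le i\le j+1$, join $p_k$ to $u_{k-1}$ if $k\le i$, and to $u_k$ if $k>i$. This gives a matching of $K\cup\{u_i\}$. The matchings for $i-1$ and $i$ differ only in the chord at $p_i$.
\end{proof}

Let $U$ be a word with $[U]=y^2$. An \emph{excursion} of $U$ is a pair of pins displayed in a decomposition $U=U_1xU_2xU_3$ with $[U_1]\in\langle y\rangle$ and $[U_2]=1$. Then also $[U_3]\in\langle y\rangle$. Replacing both pins by $y^2$ gives the value $y^6=1$, so an excursion is admissible.

\begin{lemma}\label{exc}
If $[U]=y^2$ and $\nu(U)>0$, then $U$ has an excursion, and all its excursions are equivalent.
\end{lemma}

\begin{proof}
Consider the tree with vertex set $\Gamma/\langle y\rangle$ in which each $A\in\Gamma$ is an oriented edge from $A\langle y\rangle$ to $Ax\langle y\rangle$, with inverse edge $Ax$. The pins of $U$ trace a closed path based at the vertex $\langle y\rangle$. Cut it at all its visits to this vertex. Each piece returns along the edge by which it left, so the first and last pins $p_i,q_i$ of the $i$-th piece form an excursion. Any excursion begins with some $p_i$, and so it equals $\{p_i,q_i\}$ or differs from it by an exchange.

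Let $i<j$. After removing two subwords of value $1$, the part of $U$ from $p_i$ to $q_j$ reads $xx\,V\,xx$ with $[V]=y^k$ and $k\in\{0,1,2\}$. Replace by $y^2$ the pins $\{p_i,q_j\}$ if $k=0$, the pins $\{p_i,p_j\}$ if $k=1$, and the pins $\{q_i,p_j\}$ if $k=2$. The value of this part becomes, respectively,
$$y^2xxy^2=y,\qquad y^2xy^3x=y^2,\qquad xy^6x=1 .$$
In each case this is $y^{k+1}$, so the chosen pair is admissible. It differs by an exchange both from $\{p_i,q_i\}$ and from $\{p_j,q_j\}$.
\end{proof}

\begin{lemma}\label{insert}
Let $W$ be obtained from $W'$ by inserting $y^3$ or $xx$, and let $\nu(W')\ge w$. Then the inclusion of the pins induces a bijection between the equivalence classes of admissible sets of $w$ pins of $W'$ and those of $W$.
\end{lemma}

\begin{proof}
The case of $y^3$ is clear. Let $e,f$ be the two inserted pins, in this order. The admissible sets of $W'$ are the admissible sets of $W$ which avoid $e$ and $f$. To each admissible set $I$ of $W$ we assign a nonempty family of admissible sets of $W'$, its \emph{retracts}. They will be equivalent to each other in $W'$, and equivalent to $I$ in $W$. Put $K=I\setminus\{e,f\}$.

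(0) If $I=K$, its only retract is $I$.

(1) If $I$ contains exactly one of $e,f$, its retracts are the admissible sets $K\cup\{q\}$ with $q\notin\{e,f\}$. Any two of them differ by an exchange. To obtain one, take a matching of $I$ and let $q$ be the partner of the pin of $\{e,f\}$ that is not in $I$. Indeed, $W^K$ reads cyclically $xxUxV$, the displayed pins being $e,f,q$. If $e\in I$, then $[U]=[Vy^2]=1$. If $f\in I$, then $[y^2U]=[V]=1$. In both cases $[Uy^2V]=1$.

(2) If $e,f\in I$, then $W^K$ reads cyclically $xxU$, where $[U]=y^2$ and $\nu(U)=\nu(W')-w+2>0$. The retracts of $I$ are the unions of $K$ with an excursion of $U$. Lemma~\ref{exc}, applied to $U$ and to $xxU$, gives the required equivalences. In any matching of $I$, the endpoints of a chord bounding the cell that contains $e,f$ form an excursion of $U$.

It remains to show that equivalent sets have retracts which are equivalent in $W'$. By Lemma~\ref{slide}, it suffices to consider a slide between $I=L\cup\{u\}$ and $J=L\cup\{v\}$. Their matchings coincide, except that the chord $pv$ of $I$ is replaced by the chord $pu$ of $J$. Below, $+$ and $-$ denote adding and removing an element.

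Suppose first that $u,v\notin\{e,f\}$.
\begin{itemize}
\item If $e,f\notin L$, then $I$ and $J$ are their own retracts.
\item Let $L$ contain exactly one of $e,f$, say $e$. If $p\ne f$, then $f$ has the same partner $q$ in both matchings, and the retracts $I-e+q$ and $J-e+q$ differ by an exchange. If $p=f$, then $L-e+u+v$ is a common retract.
\item Let $e,f\in L$. Erase the moving chord, and let $C$ be the cell containing $e,f$. If $p$ lies on $C$, then in both matchings the moving chord bounds the cell of $e,f$, and $L-e-f+p+u+v$ is a common retract. Otherwise $C$ is a cell of both matchings, and any chord bounding it gives retracts which differ by an exchange.
\end{itemize}
In the remaining case we may assume by symmetry that $u=e$.
\begin{itemize}
\item If $f\notin L$, then either $v=f$ and the two sets have the same retracts, or $J$ is itself a retract of $I$.
\item Let $f\in L$. The partner of $e$ in the matching of $J$ is $p$, so $L-f+v+p$ is a retract of $J$. The chords $pe$ and $pv$ lie in the same cell of the system of common chords. Hence, in the matching of $I$, the chord $pv$ bounds the cell of $e,f$. So the same set is a retract of $I$.
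\end{itemize}
Thus retraction is well defined on classes, and it is inverse to the inclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hurwitz}]
Let $I$ and $J$ differ by an exchange. By Hurwitz moves which leave the other factors unchanged, bring the exchanged factor of $F(W,I)$ to the place of the exchanged factor of $F(W,J)$. The two tuples now agree in all places but one and have the same product, so they coincide. Hence the map is well defined.

If $[B]=1$, then $BW$ is obtained from $W$ by insertions of $xx$ and $y^3$, and the pins of $W$ carry the same twists in $BW$. By Lemma~\ref{insert}, the inclusion of $W$ in $BW$ is bijective on equivalence classes. For a twist $T=[A]t_a[A]^{-1}$, put $B_T=AxxA'$, where $[A']=[A]^{-1}$. This word has value $1$, and one of its pins carries $T$.

Let $(T_1,\dots,T_w)$ represent an element of $\cH_w([W])$. It is carried by a set of pins of $B_{T_1}\cdots B_{T_w}W$. This set is admissible, and it is equivalent to a set of pins of $W$. This proves surjectivity.

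For injectivity, note first that two admissible sets $\{i_1<\dots<i_w\}$ and $\{j_1<\dots<j_w\}$ which carry the same tuple are equivalent. Indeed, in each of them we may replace the $k$-th pin by $\min(i_k,j_k)$, successively for $k=1,\dots,w$, without changing the tuple. Next, two tuples related by a Hurwitz move are obtained from the $(w+1)$-tuple
$$(\dots,T,T',T'^{-1}TT',\dots)$$
by omitting one entry each. Now let $F(W,I)$ and $F(W,J)$ be joined by a chain of Hurwitz moves. List the entries of the corresponding $(w+1)$-tuples one after another, and let $B$ be the product of their words $B_T$. In $BW$ each move of the chain is realized by an exchange. By the first observation, $I$ and $J$ are equivalent in $BW$. Hence they are equivalent in $W$.
\end{proof}

Let $\deg:\Gamma\to\Z/6$ be the abelianization, with $\deg x=3$ and $\deg y=2$. Every Dehn twist, and in particular every stone, has degree $1$. The following is a form of \cite[Corollary~4]{Or}.

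\begin{corollary}\label{unique}
If $w\ge\nu(W)$ and $w+\deg[W]=0$ in $\Z/6$, then $\cH_w([W])$ has exactly one element.
\end{corollary}

\begin{proof}
The number $w-\nu(W)$ is even, so $Wx^{w-\nu(W)}$ has value $[W]$ and exactly $w$ pins. Replacing all of them gives a power of $y$ of degree $0$, that is, the identity. So there is exactly one admissible set of $w$ pins.
\end{proof}

For the empty word this is the Moishezon--Livn\'e theorem: every factorization of $1\in\Gamma$ into Dehn twists is Hurwitz equivalent to $(t_a,t_b,t_a,t_b,\dots)$. The span of the vectors of a tuple is invariant under Hurwitz moves. Hence \emph{the vectors of a nonempty factorization of $1$ span $\Z^2$.}

\begin{remark}\label{braid}
A Dehn twist in $\Gamma$ lifts to a unique conjugate of the standard generator of the braid group $B_3$, and a braid is determined by its image in $\Gamma$ and its exponent sum. So Theorem~\ref{hurwitz} and Corollary~\ref{unique} also describe all Hurwitz orbits of quasipositive factorizations of any $3$-braid.
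\end{remark}

\section{The correspondence theorems}\label{s:corr}

\begin{theorem}\label{main}
Let $n\ge1$ and $0\le w<6n$. The isomorphism classes of directed real $E(n)$ with $w$ pairs of non-real critical values correspond bijectively to the oriented refined necklace diagrams with $6n-w$ stones and a $w$-marking, taken up to rotations and exchanges.

The isomorphism classes of non-directed fibrations correspond bijectively to the same objects taken up to rotations, exchanges and mirror symmetry.

A fibration admits a real section if and only if all its stones $\ov$ are plain.
\end{theorem}

For $w=0$ the marking is empty, admissibility means that the monodromy is trivial, and we recover the theorems of \cite{S1}.

\begin{theorem}\label{noreal}
For each $n\ge1$ there are exactly five isomorphism classes of real $E(n)$ without real critical values, whether directed or not. Exactly two of them admit a real section.
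\end{theorem}

We begin with two preliminary facts. For a real structure $c$ on $T^2$, let $G_c$ be the group of components of the group of orientation preserving diffeomorphisms commuting with $c$. It is the mapping class group of $T^2/c$, which is a M\"obius band, an annulus or a Klein bottle. Thus $G_c=\{\pm1\}$ if $c$ has one real component, and $G_c=\{\pm1\}\times\Z/2$ otherwise. The first factor is the action on homology. The second is generated by the translation by half of the primitive anti-invariant class, which interchanges the real components if there are two.

Next, let $A$ be the closed invariant annulus between $D$ and its conjugate disc. Let $H$ be the first homology group of the fiber over the base point of $\partial D$. For $h\in H$, let $\tau_h$ be an automorphism of $X|_{\partial D}$ which is a loop of translations of class $h$ over a short arc, and the identity elsewhere. The translations are a deformation retract of $\mathrm{Diff}_0(T^2)$ \cite{EE}. Hence every automorphism of $X|_{\partial D}$ which covers the identity and acts trivially on $H$ is isotopic to some $\tau_h$. Up to isotopy, $\tau_h\tau_{h'}=\tau_{h+h'}$, and the arc may be moved along $\partial D$ if $h$ is transported with it. In particular, $\tau_h$ is isotopic to the identity for $h\in(\mu-1)H$.

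\begin{lemma}\label{glue}
Every $h\in H$ is a sum $h'+h''$ such that, up to isotopy, $\tau_{h'}$ extends to an equivariant automorphism of $X|_A$ and $\tau_{h''}$ extends to an automorphism of $X|_D$. Both extensions cover the identity.
\end{lemma}

\begin{proof}
The classes with either extension property form a subgroup. We show that the two subgroups generate $H$.

Let $v$ be the vanishing cycle along a path from $\partial D$ to a critical value in $D$. Since $v\in(t_v-1)H$, the automorphism $\tau_v$ over a small circle around this critical value is isotopic to the identity. So it extends over the small disc. Spread it along a strip following the path, and extend by the identity. This shows that $v$ lies in the second subgroup.

Over a strip of $A$ crossing a regular real interval, the fibration is equivariantly a product whose fiber is a torus with an affine real structure $c$. Translations in the direction of a $c$-invariant class commute with $c$. So the invariant classes of all regular real intervals lie in the first subgroup.

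Suppose that there is a critical value of type $\times$. In the canonical basis of the adjacent fiber with one real component, the class $a-b$ is invariant. The real structure on the other side is $t_{a+b}^{\pm1}c$, which fixes $b$ or $a$. These classes generate $H$.

If all stones are $\ov$, then \eqref{pend} reads $T_1\cdots T_w\,t_{a-b}^s=1$. By the consequence of Corollary~\ref{unique} noted above, $a-b$ and the vanishing cycles in $D$ generate $H$. Finally, let $s=0$. Then $\mu$ commutes with the real structure and so preserves its two eigenlines. Hence $\mu=\pm1$, and the vanishing cycles in $D$ generate $H$ for the same reason.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We show that a directed fibration with a base point is determined by its sequence of refined stones and its pendant, and that every sequence of $6n-w$ refined stones occurs with every element of $\cH_w([W])$. The first two assertions then follow from Theorem~\ref{hurwitz}, Corollary~\ref{unique} and Lemma~\ref{sym}.

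\emph{Existence.} Realize the sequence of stones over a disc by Theorem~\ref{disc}. Identify the two ends equivariantly to get a real fibration over $A$. Its monodromy along $\partial D$ is $[W]^{-1}$ in $\Gamma$. By choosing the identification in $G_c=\{\pm1\}$, we make it equal to $T_1\cdots T_w$ in $SL(2,\Z)$. Attach over $D$ the Lefschetz fibration with monodromy factorization $(T_1,\dots,T_w)$, and attach its conjugate copy over the opposite disc. The result is a real fibration with $12n$ critical values and the given invariants.

\emph{Uniqueness.} Let $X$ and $X'$ have the same invariants. Theorem~\ref{disc} gives an equivariant isomorphism over invariant discs in $A$ containing the real critical values. It preserves the canonical basis at the base point up to sign. Over the rest of $A$ both fibrations are equivariantly trivial, and their real fibers have one real component. The obstruction to extending the isomorphism is therefore an element of $G_c=\{\pm1\}$, which compares the two monodromies along $\partial D$. Both monodromies equal $T_1\cdots T_w$ in $SL(2,\Z)$. So we get an equivariant isomorphism $\Phi:X|_A\to X'|_A$.

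Since the pendants agree, the classification of Lefschetz fibrations over a disc by Hurwitz classes (see \cite[Section~8.2]{GS}) gives an isomorphism $\Psi:X|_D\to X'|_D$ which induces the same map on $H$ as $\Phi$. After an isotopy, $\Phi$ and $\Psi$ cover the same map of $\partial D$, and there $\Psi^{-1}\Phi$ is isotopic to some $\tau_h$. Write $h=h'+h''$ as in Lemma~\ref{glue}, and replace $\Phi$ by $\Phi\tau_{h'}^{-1}$ and $\Psi$ by $\Psi\tau_{h''}$. Now the two maps are isotopic over $\partial D$. Absorbing the isotopy in a collar, we glue them together, and we extend the result over the opposite disc by conjugation.

\emph{Sections.} A real section avoids the critical points. Over a stone $\ov$ it therefore singles out an oval which is neither born nor killed, so the stone is plain. Conversely, suppose that all stones $\ov$ are plain. Then the real part of $X$ has a section over each stone, and these can be joined because the real parts of the fibers between the stones are connected. Taking $A$ thin enough, extend the result to an equivariant section over $A$. The fibration over the disc $D$ also has a section. Up to homotopy, the two sections differ over $\partial D$ by some $\tau_h$. Lemma~\ref{glue} lets us modify them so that they agree, and conjugation completes them to a real section.
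\end{proof}

\begin{proof}[Proof of Theorem~\ref{noreal}]
The real fibration over $A$ is determined by the real structure $c$ of a real fiber and by its monodromy in the abelian group $G_c$. We have seen that $\mu=\pm1$. So the pendant is the unique class of factorizations of $1\in\Gamma$ of length $6n$, and $\mu=(t_at_b)^{3n}=(-1)^n$ in $SL(2,\Z)$. This leaves one possibility if $c$ has one real component, and two possibilities for each of the other two real structures. The preceding proof shows that each of the five occurs and determines the fibration. A change of direction inverts the monodromy in $G_c$, and so does not affect it. As above, a real section exists if and only if the real part has a section. This means that $c$ has one real component, or two which are not interchanged.
\end{proof}

\section{Applications of marked diagrams}

The set $\cH_w(\gamma)$ depends, up to a natural bijection, only on the conjugacy class of $\gamma$. So we may compute it from a cyclically reduced word. An element of infinite order is conjugate either to a power $(xy)^k$ with $k>0$, or to the value of
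\begin{equation}\label{poly}
W=(xy)^{k_1}y\,(xy)^{k_2}y\cdots(xy)^{k_\ell}y,\qquad \ell\ge1,\quad k_i\ge1 .
\end{equation}
The next statement resembles the description of the symplectic fillings of lens spaces by zero continued fractions \cite{Li}.

\begin{proposition}\label{tri}
Let $W$ be as in \eqref{poly}, and let $0\le w\le\nu=k_1+\dots+k_\ell$. If $w<\nu-2\ell+6$, then $\cH_w([W])$ is empty. If $w=\nu-2\ell+6$, it is in bijection with the set of triangulations of a convex $\ell$-gon having at most $k_i$ diagonals at the $i$-th vertex for every $i$.
\end{proposition}

\begin{proof}
Call the subwords $(xy)^{k_i}$ \emph{blocks}. The \emph{sides} of a cell are its chords and those of the $\ell$ remaining letters $y$ that lie on it. A marked pin and the letter after it give $y^3$. The letters following the two ends of a chord lie on opposite sides of it. Hence a system of disjoint chords pairing the unmarked pins is a matching if and only if the number of sides of each cell is divisible by $3$.

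With $d$ chords there are $d+1$ cells, so $\ell+2d\ge3(d+1)$. This gives $w=\nu-2d\ge\nu-2\ell+6$. Equality means that all cells are triangles. Contracting each block to a vertex then gives a triangulation with at most $k_i$ diagonals at the $i$-th vertex, and every such triangulation arises in this way.

A triangulation is determined by the numbers of diagonals at its vertices, as one sees by removing an ear. So it depends only on the admissible set. Two sets giving the same triangulation are related by exchanges inside the blocks. Finally, a slide does not change the triangulation: two triangulations which differ in a single diagonal are related by a flip, and the two diagonals of a flip have no common vertex. Apply Lemma~\ref{slide} and Theorem~\ref{hurwitz}.
\end{proof}

\begin{remark}
Here is an example in which exchanges between different blocks occur. Take $n=2$, $w=4$ and the diagram with eight plain stones $\ov$. Its monodromy is conjugate to $(xy^2)^8$, whose pins we number by $\Z/8$. A matching has two chords and cells with $3$, $6$ and $3$ sides. So the unmarked pins are $\{i\pm1,j\pm1\}$, with $j=i+3$ or $j=i+4$.

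There are eight sets of the first kind. Each differs by an exchange from its translate by $3$, so they form one class. There are two sets of the second kind, the even pins and the odd pins. They admit no exchange and are interchanged by a rotation. Thus there are three pendants, and exactly two real $E(2)$ with this diagram.
\end{remark}

The real $E(1)$ with a real section were enumerated in \cite{S1} for $w=0$ and in \cite{DS} for $w=1,2$. We complete the enumeration.

\begin{proposition}
A real $E(1)$ with $3\le w\le5$ is determined by its refined necklace diagram. Every refined diagram with at most three stones occurs, except for the refinements of $\ov\kar\ov$, $\ov\kar\kar$, $\ov\kar\la$ and of their mirror images. For $w=3,4,5,6$ there are, respectively, $13$, $7$, $3$, $2$ non-directed real $E(1)$ admitting a real section.
\end{proposition}

\begin{proof}
Conjugation by $x$ interchanges the values of $\ov$ and $\kar$, and those of $\ra$ and $\la$. So if a diagram does not contain both $\ov$ and $\kar$, its monodromy is conjugate to the value of a word with $s\le w$ pins, and Corollary~\ref{unique} applies. It also applies to $\ov\kar$ and $\ov\kar\ra$, whose values are $(xy)^4$ and $(xy)^3$. Up to symmetry, only the three listed diagrams remain. Their monodromies are all conjugate to $(xy)^5y$, so they have no pendant of length $3$ by Proposition~\ref{tri}. There are $16$, $7$ and $3$ non-oriented diagrams with three, two and one stones. The case $w=6$ is Theorem~\ref{noreal}.
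\end{proof}

\section{Complexity of the classification}

In this section a Dehn twist $[A]t_a[A]^{-1}$ is given by the word $A$, and a fibration is given by a marked diagram.

\begin{theorem}\label{pspace}
The following problems are PSPACE-complete.
\begin{enumerate}
\item Decide whether two tuples of Dehn twists in $\Gamma$ are Hurwitz equivalent.
\item Decide whether two real elliptic Lefschetz fibrations, directed or not, are isomorphic.
\end{enumerate}
The second problem remains PSPACE-complete for fibrations which admit a real section and have the same necklace diagram.
\end{theorem}

\begin{proof}
Two tuples with the same product are carried by admissible sets in a common word of polynomial length, built from the words $B_T$ of Section~\ref{s:hur}. By Theorems~\ref{hurwitz} and~\ref{main}, both problems ask for a path in a graph whose vertices have polynomial size and whose edges can be recognized in polynomial time. So they lie in $\mathrm{NPSPACE}=\mathrm{PSPACE}$.

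For hardness we use the theorem of Gopalan, Kolaitis, Maneva and Papadimitriou \cite{GKMP} that the following problem is PSPACE-complete: given two satisfying assignments of a $3$-CNF formula, decide whether they can be joined by flipping one variable at a time through satisfying assignments. We may assume that no clause contains a variable twice.

\smallskip
\emph{Step 1: guarded variables.} Consider a finite set of Boolean variables, each with a \emph{guard} in terms of the other variables. A guard is either a single clause or a conjunction of literals in distinct variables; in the second case we regard each literal as a clause. A variable may be flipped when its guard holds. We claim that reachability in such systems is PSPACE-hard.

Given a formula, add a variable $z_C$ for each clause $C$ and each variable $z$ of $C$. The guard of $z_C$ is $C$ with the literal of $z$ removed. The guard of $z$ requires, for every clause $C$ involving $z$, that $z_C$ be true and that $z'_C$ be false for the other variables $z'$ of $C$. In the initial and final assignments all new variables are false.

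A flip of $z$ between satisfying assignments is simulated by making all $z_C$ true, flipping $z$, and making the $z_C$ false again. Conversely, while $z_C$ is true, the variables in its guard cannot be flipped, so this guard remains true. Hence, whenever $z$ is flipped, each clause involving $z$ is satisfied by another literal. This proves the claim.

\smallskip
\emph{Step 2: chords.} Given a system of guarded variables, we build a word $E$ in a free group. For each variable $z$ take two generators $g,h$, and one generator for each clause of its guard. We call the latter the \emph{wires} $c_1,\dots,c_k$ of $z$. Put
$$E_z=c_1^{-1}\cdots c_k^{-1}\;g\,P_z\,g^{-1}\,h\,g\,h^{-1}\,Q_z\,h .$$
Here $P_z$ is $c_k\cdots c_1$ followed by the wires of all clauses containing the literal $z$. Likewise, $Q_z$ is $c_k\cdots c_1$ followed by the wires of all clauses containing $\neg z$. Let $E$ be the product of all the words $E_z$, written around a circle. If the guard of $z$ is a conjunction, number its wires so that, going forward from $E_z$, one meets the variables of $c_k,\dots,c_1$ in this order.

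Each generator has exactly one negative occurrence in $E$. A \emph{state} is a choice of one positive occurrence of each generator such that the chords joining the chosen letters to their inverses are disjoint. Equivalently, deleting the other positive letters makes $E$ trivial. A \emph{move} changes one chord.

In a state, call $z$ \emph{true} if $g^{-1}$ is joined to the second $g$ of $E_z$, and \emph{false} if $h^{-1}$ is joined to the first $h$. These two chords cross, so $z$ is not both. If it is neither, call it \emph{undecided}. Unless $z$ is true, the chord of $g$ cuts off $P_z$, so no chord ends in $P_z$. Similarly, no chord ends in $Q_z$ unless $z$ is false.

Each assignment has a \emph{standard state}. For a true variable $z$, join $g^{-1}$ and $h^{-1}$ to the second $g$ and the second $h$, and join the wires of $z$ to the initial part of $P_z$. For a false variable, use the first $g$, the first $h$ and the initial part of $Q_z$. We claim that two assignments are joined by permitted flips if and only if their standard states are joined by moves.

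Suppose that the guard of $z$ holds, and start from the standard state. Move the chords of $c_1,\dots,c_k$, in this order, to the occurrences in $P_{z'}$ or $Q_{z'}$ given by true literals of their clauses. No chord of $E_{z'}$ covers these occurrences, and the new chords are disjoint by our numbering. Now no chord ends in $P_z$ or $Q_z$. Change the chords of $g$ and $h$ one after the other, passing through the undecided position. Then bring back $c_k,\dots,c_1$, in this order. We obtain the standard state of the assignment with $z$ flipped.

Conversely, follow a sequence of moves and record the last decided value of each variable. A single move cannot turn true into false or false into true. So the record of $z$ changes only when $z$ leaves the undecided position. Just before that move, no chord ends in $P_z$ or $Q_z$. Hence every wire of $z$ ends in the word of another variable, which is decided and satisfies the corresponding clause. So the guard of $z$ holds for the recorded values, and the records change by permitted flips.

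\smallskip
\emph{Step 3: passage to $\Gamma$.} By Sanov's theorem, $t_a$ and $t_b^4$ generate freely a subgroup $G\subset\Gamma$. It also has the free basis $\theta=t_a^{-1}$, $\eta=t_at_b^4$. Spell
$$\theta=xy,\qquad\theta^{-1}=y^2x,\qquad\eta=y(xy^2)^3,\qquad\eta^{-1}=(yx)^3y^2 .$$
In $E$, substitute $\eta^j\theta^{\pm1}\eta^{-j}$ for the $j$-th generator and its inverse. This defines an embedding of the free group in $\Gamma$, and turns $E$ into a word $W$ of polynomial length.

Call the pins of the pieces $\theta$ \emph{special}. They correspond to the positive letters of $E$. Replacing a special pin by $y^2$ turns its piece into $y^3$, which amounts to deleting the letter. So the admissible sets of special pins correspond to the states, and the exchanges between them to the moves.

Let $\Lambda\subset\Z^2$ be the subgroup of vectors whose second coordinate is divisible by $4$. It is preserved by $G$. Up to sign, the pins of the four pieces carry the twists along the following vectors:
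$$\theta:\ (1,0);\qquad\theta^{-1}:\ (1,1);\qquad\eta:\ (1-k,-k),\ k=1,2,3;\qquad\eta^{-1}:\ (0,1).$$
The prefix of each piece in $W$ has its value in $G$. Hence a pin of $W$ is special if and only if its vector lies in $\Lambda$. Hurwitz moves preserve the property that all vectors of a tuple lie in $\Lambda$. So a set equivalent to a set of special pins consists of special pins.

By Theorem~\ref{hurwitz}, two states are therefore joined by moves if and only if the corresponding tuples are Hurwitz equivalent. This proves that (1) is PSPACE-hard.

\smallskip
\emph{Step 4: passage to necklaces.} In $W$, replace each $y$ by the stones $\ra\la$ and each $x$ by the stones $\ra\la\ra$. Put in front the stones $\ov\kar\ra\ra\ra\ra$, whose product is $1$, with $\ov$ plain. The word of the resulting diagram is obtained from $W$ by inserting subwords $xx$ and $y^3$. So the two admissible sets become markings, and by Lemma~\ref{insert} they are equivalent if and only if they were equivalent in $W$. The total number of stones and marks is divisible by $6$, by the degree count.

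The diagram has exactly one $\ov$ and one $\kar$, and they are adjacent. So it has no nontrivial rotational or mirror symmetry. By Theorem~\ref{main}, the two fibrations admit real sections, and they are isomorphic, directed or not, if and only if the markings are equivalent.
\end{proof}

\begin{corollary}
Unless $\mathrm{P}=\mathrm{PSPACE}$, there is no polynomial time algorithm assigning to each marked diagram a string such that two fibrations are isomorphic exactly when their strings are equal. \qed
\end{corollary}

\end{document}
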